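\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}

\title{A short proof of the extension theorem for Sobolev rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the extension theorem of Liu, Pr\"omel and Teichmann: if $1/p<\alpha<1$ and $1/\alpha$ is not an integer, then a path of Sobolev regularity $(\alpha,p)$ in $\R^d$, or in any quotient of the free nilpotent group of step $[1/\alpha]$ by a closed normal subgroup, is the projection of a weakly geometric rough path of regularity $(\alpha,p)$. One subdivision rule produces all levels of the rough path at once. The proof needs neither an induction over the levels nor the discrete characterization of non-linear Sobolev spaces. We also comment on minimal lifts and on Besov paths.
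\end{abstract}

\maketitle

\section{Introduction}

The rough path theory of T.~Lyons~\cite{Lyons1998} gives a pathwise meaning to differential equations
\begin{equation*}
  \mathrm{d}Y_t=V(Y_t)\dd X_t,\quad t\in[0,T],
\end{equation*}
whose driver $X\colon[0,T]\to\R^d$ has only some fractional regularity $\alpha\in(0,1)$. Its input is not $X$ itself, but a path $\X$ of regularity $\alpha$ in the free nilpotent group $G^N(\R^d)$, $N=[1/\alpha]$, whose first level is~$X$. The higher levels stand in for the iterated integrals of $X$, see \cite{Friz2010}. One would therefore like to know that such a lift always exists.

For H\"older paths and $1/\alpha\notin\N$ this is the extension theorem of Lyons and Victoir~\cite{Lyons2007}. Other proofs in the H\"older setting are due to Unterberger~\cite{Unterberger2010}, who uses Fourier normal ordering, to Tapia and Zambotti~\cite{Tapia2020}, who use an explicit Baker--Campbell--Hausdorff formula, and to Broux and Zambotti~\cite{Broux2022}, who apply a sewing lemma for small exponents level by level. Chevyrev and Ferrucci~\cite{Chevyrev2026} recently showed that for $\alpha\le 1/2$ no lifting procedure is both local and homogeneous.

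Liu, Pr\"omel and Teichmann \cite[Theorem~2.4]{Liu2023} proved the theorem for the fractional Sobolev spaces $W^\alpha_p$, $\alpha>1/p$, and for paths in $G^N(\R^d)/K$, where $K$ is any closed normal subgroup. Their proof has three parts. The first is a dyadic construction for subgroups of the top layer, which are central. The second is the level-by-level reduction to that case, for which they refer to \cite{Lyons2007}. The third is the equivalence of the Sobolev norm with a dyadic norm for metric space valued paths, which is proven in \cite{Liu2020} through atomic decompositions of vector-valued Besov spaces and metric embeddings. A second proof, for $\R^d$-valued paths and $\alpha\in(1/3,1/2)$, is given in \cite{Liu2023b} and rests on wavelets and regularity structures.

In this article we prove the full theorem (Theorem~\ref{thm:main}) from three elementary lemmas. The first simplification is to cut each time interval into $M$ pieces rather than two, with $M$ large. We lift the $M$ pieces greedily, miss the prescribed endpoint by some $k\in K$, and repair this by multiplying the $j$-th point by $k^{j/M}$. Taking an $M$-th root shrinks the homogeneous norm by a factor of order $M^{-1/N}$, and for large $M$ this beats $M^{-\alpha}$ whatever the constant. Nothing needs to commute, so all levels are treated together and we never compute a Lie bracket. The second simplification is that we are free to choose the grid. The discrete norm of $X$ has to be finite on just one grid, and Fubini's theorem provides such a grid. Chaining then leads back to the Sobolev norm.

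The idea of spreading a defect evenly over subintervals is due to Lyons and Victoir \cite[Lemma~13]{Lyons2007}, who use square roots of central elements, and the $\ell^p$-summation of the resulting recursion is taken from \cite{Liu2023}. Absorbing a constant by a large subdivision ratio is a familiar device, cf.~\cite{Wenger2018} for Carnot groups. Averaging over grids is also classical, see \cite{Garnett1982} and, for liftings of circle-valued maps, \cite{Bourgain2000,Mironescu2015}. The chaining argument is that of Kolmogorov's continuity criterion. Our contribution is the non-commutative subdivision rule of Lemma~\ref{lem:subdivision} and the observation that, with these devices, it yields the whole theorem. Unlike \cite{Broux2022,Liu2023b}, we do not address the continuity of the map $X\mapsto\X$.

\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:lifting} contains the complete proof of the extension theorem. The two short sections after it are complements: Section~\ref{sec:optimal} deals with lifts of minimal norm and Section~\ref{sec:Besov} with Besov paths.

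\subsection{Notation and function spaces}

We write $[r]$ for the integer part of $r$. Throughout the article we fix $d\in\N$ and
\begin{equation*}
  \alpha\in(0,1)\ \text{ with }\ 1/\alpha\notin\N,\qquad p\in(1/\alpha,+\infty],\qquad N:=[1/\alpha],
\end{equation*}
so that $1/p<\alpha<1/N$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\alpha$, $p$ and $d$ (and on $q$ in Section~\ref{sec:Besov}), and $A\sim B$ means $A\lesssim B\lesssim A$.

For a compact interval $J$ and a metric space $(E,\rho)$, let $W^\alpha_p(J;E)$ be the set of continuous functions $f\colon J\to E$ with
\begin{equation*}
  \|f\|_{W^\alpha_p;J}:=\Big(\iint_{J^2}\frac{\rho(f(s),f(t))^p}{|t-s|^{\alpha p+1}}\dd s\dd t\Big)^{1/p}<+\infty.
\end{equation*}
For $p=+\infty$ this expression is replaced by $\sup_{s\ne t}\rho(f(s),f(t))/|t-s|^\alpha$. We omit $J$ when it is clear. Since $\alpha>1/p$, asking for continuity is just the usual choice of representative, which is also made in \cite{Liu2023}.

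\section{Lifting Sobolev paths by subdivision}\label{sec:lifting}

After fixing the setting, we prove one geometric lemma and two analytic ones. The extension theorem follows in Subsection~\ref{subsec:theorem}.

\subsection{Sobolev rough paths and quotient groups}

In the truncated tensor algebra $\bigoplus_{i=0}^N(\R^d)^{\otimes i}$ let $\pi_i$ be the projection onto level $i$, and set $V_1:=\R^d$ and $V_{i+1}:=[V_1,V_i]$. The free nilpotent group of step $N$ is
\begin{equation*}
  G:=G^N(\R^d)=\exp(V_1\oplus\dots\oplus V_N).
\end{equation*}
We write its product as $gh$. It carries the Carnot--Carath\'eodory norm $\|\cdot\|$ and the left-invariant metric $d_{cc}(g,h):=\|g^{-1}h\|$, see \cite[Chapter~7]{Friz2010}. We use two textbook facts.
\begin{itemize}
  \item Homogeneous norms on $G$ are equivalent \cite[Theorem~7.44]{Friz2010}, so that
  \begin{equation}\label{eq:ball box}
    \|g\|\sim\max_{1\le i\le N}|\pi_i(\log g)|^{1/i}\sim\max_{1\le i\le N}|\pi_i(g)|^{1/i},\quad g\in G.
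  \end{equation}
  In particular, $d_{cc}$ induces the usual topology and closed bounded sets are compact.
  \item A closed subgroup of $G$ is a Lie subgroup. If it is connected, then it is the image of its Lie algebra under $\exp$, as is every connected nilpotent Lie group, cf. \cite[Section~1.2]{Corwin1990}.
\end{itemize}

Let $K$ be a closed normal subgroup of $G$ and let $\pi\colon G\to G/K$ be the quotient map. We say that $g$ lies \emph{above} $\pi(g)$. The quotient is equipped with the metric
\begin{equation*}
  d_K(gK,hK):=\inf_{k\in K}d_{cc}(g,hk).
\end{equation*}
By compactness the infimum is attained. Thus, for $x,x'\in G/K$,
\begin{equation}\label{eq:nearest}
  \text{for every $g$ above $x$ there is $g'$ above $x'$ with } d_{cc}(g,g')=d_K(x,x').
\end{equation}

\begin{definition}
  The elements of $W^\alpha_p([0,T];G)$ are called (weakly geometric) \emph{Sobolev rough paths}. A path $\X$ in $G$ is a \emph{lift} of a path $X$ in $G/K$ if $\pi(\X_t)=X_t$ for all $t$.
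\end{definition}

\subsection{The subdivision rule}

For $M\in\N$ and $k\in G$ set $k^{1/M}:=\exp(M^{-1}\log k)$. By \eqref{eq:ball box} there is a constant $c=c(d,N)$ with $\|k^{1/M}\|\le cM^{-1/N}\|k\|$. Since $\alpha<1/N$, we can fix, for the rest of the article, an integer $M=M(\alpha,d)\ge2$ such that
\begin{equation*}
  cM^{-1/N}\le\theta:=\tfrac12M^{-\alpha}.
\end{equation*}
Roots commute with conjugation, and therefore
\begin{equation}\label{eq:root}
  d_{cc}(g,k^{1/M}g)=\|(g^{-1}kg)^{1/M}\|\le\theta\,\|g^{-1}kg\|=\theta\, d_{cc}(g,kg),\quad g,k\in G.
\end{equation}

\begin{lemma}\label{lem:subdivision}
  Let $K$ be connected, let $x_0,\dots,x_M\in G/K$ and set $L:=\sum_{j=1}^Md_K(x_{j-1},x_j)$. Given $g$ above $x_0$ and $h$ above $x_M$, there are points $g_j$ above $x_j$ with $g_0=g$, $g_M=h$ and
  \begin{equation*}
    d_{cc}(g_{j-1},g_j)\le\theta\,d_{cc}(g,h)+3L,\quad j=1,\dots,M.
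  \end{equation*}
\end{lemma}

\begin{proof}
  Starting from $z_0:=g$, use \eqref{eq:nearest} to pick $z_j$ above $x_j$ with $d_{cc}(z_{j-1},z_j)=d_K(x_{j-1},x_j)$. Every $z_j$ is within distance $L$ of $g$. As $h$ and $z_M$ both lie above $x_M$, we have $h=kz_M$ for some $k\in K$, and by left-invariance
  \begin{equation*}
    d_{cc}(g,kg)\le d_{cc}(g,h)+d_{cc}(kz_M,kg)\le d_{cc}(g,h)+L.
  \end{equation*}
  Since $K$ is connected, $r:=k^{1/M}$ belongs to $K$. Hence
  \begin{equation*}
    g_j:=r^jz_j
  \end{equation*}
  lies above $x_j$, with $g_0=g$ and $g_M=h$. By left-invariance and \eqref{eq:root},
  \begin{align*}
    d_{cc}(g_{j-1},g_j)=d_{cc}(z_{j-1},rz_j)
    &\le d_{cc}(z_{j-1},g)+d_{cc}(g,rg)+d_{cc}(rg,rz_j)\\
    &\le 2L+\theta\big(d_{cc}(g,h)+L\big).
  \end{align*}
  The claim follows because $\theta\le1$.
\end{proof}

\subsection{Sobolev regularity along a grid}

Let $J=[a,b]$. The \emph{grid points} of generation $n\ge0$ are $t^n_i:=a+iM^{-n}(b-a)$, $0\le i\le M^n$, and $D_J$ is the set of grid points of all generations. The \emph{$n$-cells} are the intervals $[t^n_{i-1},t^n_i)$, with $b$ added to the last one. To $f\colon D_J\to E$ we associate two step functions on $J$, whose values on the $i$-th $n$-cell are
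\begin{equation*}
  u^f_n:=\rho\big(f(t^n_{i-1}),f(t^n_i)\big)
  \qquad\text{and}\qquad
  v^f_n:=\sum_{j=(i-1)M+1}^{iM}\rho\big(f(t^{n+1}_{j-1}),f(t^{n+1}_j)\big).
\end{equation*}
Let $\|\cdot\|_p$ be the $L^p$-norm for the normalized Lebesgue measure on $J$. On each $n$-cell $v_n^f$ is $M$ times the average of $u^f_{n+1}$, so Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
  \|v^f_n\|_p\le M\|u^f_{n+1}\|_p.
\end{equation}
The discrete Sobolev norm of $f$ along the grid of $J$ is
\begin{equation*}
  [f]_J:=\big\|\big(M^{\alpha n}\|u^f_n\|_p\big)_{n\ge0}\big\|_{\ell^p}.
\end{equation*}

We first show that a Sobolev path has a good grid.

\begin{lemma}\label{lem:good grid}
  Let $f\in W^\alpha_p([0,1];E)$ and extend $f$ to $[-1,2]$ by reflection at $0$ and $1$. There is an interval $J$ with $[0,1]\subset J\subset[-1,2]$ and $[f]_J\lesssim\|f\|_{W^\alpha_p;[0,1]}$.
\end{lemma}

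\begin{proof}
  For $p=+\infty$ take $J=[0,1]$. For $p<+\infty$ we average over $J=[a,b]$ with $(a,b)\in Q:=[-\frac12,0]\times[1,\frac32]$. For fixed $n$ and $i$, the linear map $(a,b)\mapsto(t^n_{i-1},t^n_i)$ has determinant $M^{-n}$ and sends $Q$ into the strip
  \begin{equation*}
    S_n:=\{(s,t)\in[-1,2]^2\,:\,M^{-n}\le t-s\le2M^{-n}\}.
  \end{equation*}
  These strips are disjoint up to null sets. Since $\|u^f_n\|_p^p$ is the mean over $i$ of $\rho(f(t^n_{i-1}),f(t^n_i))^p$, a change of variables yields
  \begin{equation*}
    \iint_Q[f]_{[a,b]}^p\dd a\dd b
    \le\sum_{n\ge0}M^{n(\alpha p+1)}\iint_{S_n}\rho(f(s),f(t))^p\dd s\dd t
    \le2^{\alpha p+1}\|f\|^p_{W^\alpha_p;[-1,2]}.
  \end{equation*}
  Folding $[-1,2]$ back onto $[0,1]$ does not increase $|t-s|$. Thus each of the nine unit squares of $[-1,2]^2$ contributes at most $\|f\|^p_{W^\alpha_p;[0,1]}$ to $\|f\|^p_{W^\alpha_p;[-1,2]}$. It remains to choose $(a,b)\in Q$ at which $[f]^p_{[a,b]}$ is at most its average.
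\end{proof}

Conversely, a bound along one grid implies Sobolev regularity.

\begin{lemma}\label{lem:chaining}
  Let $E$ be complete and let $f\colon D_J\to E$ satisfy $[f]_J<+\infty$. Then $f$ extends continuously to $J=[a,b]$, and $\|f\|_{W^\alpha_p;J}\lesssim(b-a)^{1/p-\alpha}[f]_J$.
\end{lemma}

\begin{proof}
  By an affine change of time we may take $J=[0,1]$. Set $w_n:=\sum_{m\ge n}v^f_m$. Since $v_m^f$ is constant on cells of length $M^{-m}$, \eqref{eq:Jensen} gives
  \begin{equation*}
    \sup v^f_m\le M^{m/p}\|v^f_m\|_p\lesssim M^{-m(\alpha-1/p)}[f]_J.
  \end{equation*}
  Hence $w_n\to0$ uniformly.

  Write $t_m:=M^{-m}[M^mt]$, and note that $\rho(f(t_m),f(t_{m+1}))\le v^f_m(t)$. If $0\le t-s\le M^{-n}$, then $t_n$ equals $s_n$ or $s_n+M^{-n}$, so that $\rho(f(s_n),f(t_n))\le v^f_n(s)$. Passing from $s$ to $t$ through $s_n$ and $t_n$, we obtain for $s,t\in D_J$
  \begin{equation}\label{eq:chaining}
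    \rho(f(s),f(t))\le2w_n(s)+w_n(t)\quad\text{whenever }0\le t-s\le M^{-n}.
  \end{equation}
  So $f$ is uniformly continuous and extends continuously to $J$. Now $f(t_m)\to f(t)$ for every $t\in J$, and the same argument gives \eqref{eq:chaining} for all $s,t\in J$.

  We use \eqref{eq:chaining} on the strip $M^{-n-1}<t-s\le M^{-n}$. Its horizontal and vertical sections have length at most $M^{-n}$, so for $p<+\infty$ it contributes at most $M^{(n+1)(\alpha p+1)}M^{-n}(3\|w_n\|_p)^p$ to $\|f\|^p_{W^\alpha_p}$. For $p=+\infty$ the H\"older quotient on the strip is at most $3M^{\alpha(n+1)}\sup w_n$. In both cases, Minkowski's inequality and \eqref{eq:Jensen} lead to
  \begin{equation*}
    \|f\|_{W^\alpha_p}
    \lesssim\Big\|\Big(M^{\alpha n}\sum_{j\ge1}M\|u^f_{n+j}\|_p\Big)_{n\ge0}\Big\|_{\ell^p}
    \le\sum_{j\ge1}M^{1-\alpha j}\,[f]_J\lesssim[f]_J.\qedhere
  \end{equation*}
\end{proof}

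\subsection{The extension theorem for Sobolev paths}\label{subsec:theorem}

The following statement is \cite[Theorem~2.4]{Liu2023}, together with a norm bound that comes out of the proof. Its case $p=+\infty$ is \cite[Theorem~14]{Lyons2007}.

\begin{theorem}\label{thm:main}
  Let $0<\alpha<1$ and $1\le p\le+\infty$ satisfy $\alpha>1/p$ and $1/\alpha\notin\N$, and let $K$ be a closed normal subgroup of $G=G^{[1/\alpha]}(\R^d)$. Then every $X\in W^\alpha_p([0,T];G/K)$ has a lift $\X\in W^\alpha_p([0,T];G)$. If $K$ is connected, the lift can be chosen with $\|\X\|_{W^\alpha_p}\lesssim\|X\|_{W^\alpha_p}$.
\end{theorem}

\begin{proof}
  Rescaling time multiplies both norms by the same factor, so let $T=1$.

  \textit{Step~1: $K$ is connected.} Extend $X$ by reflection and take $J=[a,b]$ from Lemma~\ref{lem:good grid}. Choose $\X_a$ above $X_a$ and $\X_b$ above $X_b$ with $d_{cc}(\X_a,\X_b)=d_K(X_a,X_b)$. Once $\X$ is defined at the grid points of generation $n$, apply Lemma~\ref{lem:subdivision} in each $n$-cell to define it at those of generation $n+1$. This produces a lift $\X\colon D_J\to G$ with
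  \begin{equation*}
    u^\X_0=u^X_0\qquad\text{and}\qquad u^\X_{n+1}\le\theta\,u^\X_n+3v^X_n\quad\text{on }J.
  \end{equation*}
  Set $A_n:=M^{\alpha n}\|u_n^\X\|_p$ and $B_n:=M^{\alpha n}\|u^X_n\|_p$. By \eqref{eq:Jensen} and $\theta M^\alpha=\frac12$ we have $A_0=B_0$ and $A_{n+1}\le\frac12A_n+3MB_{n+1}$. Therefore
  \begin{equation}\label{eq:convolution}
    A_n\le3M\sum_{j=0}^n2^{-j}B_{n-j},
  \end{equation}
  and Minkowski's inequality gives $[\X]_J\le6M[X]_J$. By Lemma~\ref{lem:chaining}, $\X$ extends continuously to $J$, and
  \begin{equation*}
    \|\X\|_{W^\alpha_p;[0,1]}\le\|\X\|_{W^\alpha_p;J}\lesssim[\X]_J\lesssim[X]_J\lesssim\|X\|_{W^\alpha_p;[0,1]}.
  \end{equation*}
  The continuous paths $\pi(\X)$ and $X$ agree on the dense set $D_J$, hence on $J\supset[0,1]$.

  \textit{Step~2: $K$ is arbitrary.} The identity component $K_0$ of $K$ is a closed normal subgroup of $G$, and it is open in the Lie group $K$. So $G/K_0\to G/K$ is a covering map, and $X$ is the image of a continuous path $X'$ in $G/K_0$. By Step~1 it suffices to show that $X'\in W^\alpha_p([0,1];G/K_0)$.

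  Choose $\varepsilon>0$ with $\|k\|\ge2\varepsilon$ for all $k\in K\setminus K_0$. If $\|g\|<\varepsilon$, then $\|gk\|>\varepsilon$ for these $k$, so that $\inf_{k\in K}\|gk\|=\inf_{k\in K_0}\|gk\|$. Consequently,
  \begin{equation*}
    d_{K_0}(X'_s,X'_t)=d_K(X_s,X_t)
  \end{equation*}
  whenever the left-hand side is less than $\varepsilon$. By uniform continuity, this is so for $|t-s|$ below some $\delta>0$. The region $|t-s|\ge\delta$ makes a finite contribution to $\|X'\|_{W^\alpha_p}$ because $X'$ is bounded.
\end{proof}

For the connected subgroup $K=\exp(V_2\oplus\dots\oplus V_N)$, the map $\pi_1$ identifies $(G/K,d_K)$ with the Euclidean space $\R^d$. Step~1 alone thus gives \cite[Corollary~2.5]{Liu2023}.

\begin{corollary}
  For $\alpha$ and $p$ as in Theorem~\ref{thm:main} and $X\in W^\alpha_p([0,T];\R^d)$, there is a Sobolev rough path $\X\in W^\alpha_p([0,T];G^{[1/\alpha]}(\R^d))$ with $\pi_1(\X)=X$ and $\|\X\|_{W^\alpha_p}\lesssim\|X\|_{W^\alpha_p}$.
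\end{corollary}

\begin{remark}
  Step~1 does not depend on $G$ being free or finite-dimensional. It applies to any group with a complete left-invariant metric and any closed normal subgroup $K$ with the following property: for some $M\ge2$, every $k\in K$ has an $M$-th root $r\in K$ with $\|r\|\le\frac12M^{-\alpha}\|k\|$, where $\|\cdot\|$ is the distance to the identity. In Lemma~\ref{lem:subdivision} one takes such a root of $g^{-1}kg$ and conjugates it back. If nearest points do not exist, one allows a factor $2$ in \eqref{eq:nearest}, which replaces $L$ by $2L$.
\end{remark}

\section{Minimal rough path extension}\label{sec:optimal}

In \cite{Liu2023} the extension theorem is the starting point for selecting a lift by optimization. The general existence result \cite[Theorem~3.4]{Liu2023} is an application of the direct method in a reflexive Banach space. Its main example is, for $p<+\infty$, the inhomogeneous Sobolev norm
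\begin{equation*}
  F(\X):=\sum_{i=1}^N\Big(\iint_{[0,T]^2}\frac{|\pi_i(\X_{s,t})|^{p/i}}{|t-s|^{\alpha p+1}}\dd s\dd t\Big)^{i/p},
  \qquad \X_{s,t}:=\X_s^{-1}\X_t,
\end{equation*}
see \cite[Proposition~3.7]{Liu2023}. For completeness we derive this example from Theorem~\ref{thm:main}. Since $F$ depends only on increments, we prescribe the starting point.

\begin{proposition}
  Let $p<+\infty$, let $K$ be a closed normal subgroup of $G$, let $X\in W^\alpha_p([0,T];G/K)$ and let $g$ lie above $X_0$. Then $F$ attains its minimum on the set $\mathcal{A}$ of lifts $\X\in W^\alpha_p([0,T];G)$ of $X$ with $\X_0=g$. If $K$ is a connected subgroup of $\exp(V_N)$, the minimizer is unique.
\end{proposition}

\begin{proof}
  Multiplying the lift of Theorem~\ref{thm:main} on the left by a suitable element of $K$ shows that $\mathcal{A}\ne\emptyset$. By \eqref{eq:ball box}, $F$ is finite on $\mathcal{A}$ and $\|\cdot\|_{W^\alpha_p}$ is bounded along a minimizing sequence. This sequence is equicontinuous, by the embedding $d_{cc}(\X_s,\X_t)\lesssim\|\X\|_{W^\alpha_p}|t-s|^{\alpha-1/p}$ of \cite[Corollary~A.2]{Friz2010}. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and by Fatou's lemma the limit belongs to $\mathcal{A}$ and minimizes $F$.

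  Now let $K=\exp(\mathcal{K})$ for a subspace $\mathcal{K}\subset V_N$, and let $\X,\Y$ be minimizers. Then $\Y_t=\X_t\exp(\varphi_t)$ for a continuous path $\varphi$ in $\mathcal{K}$ with $\varphi_0=0$. As $\exp(\varphi_t)=1+\varphi_t$ is central, $\Y_{s,t}=\X_{s,t}+\varphi_t-\varphi_s$. Likewise, $\Z_t:=\X_t\exp(\varphi_t/2)$ satisfies $\Z_{s,t}=\frac12(\X_{s,t}+\Y_{s,t})$, and so $\Z\in\mathcal{A}$ by \eqref{eq:ball box}. The terms of $F$ with $i<N$ are the same for $\X$, $\Y$ and $\Z$. The last term is an $L^{p/N}$-norm with $1<p/N<+\infty$, whose unit ball is strictly convex. Thus $F(\Z)\ge F(\X)=F(\Y)$ forces $\varphi_t=\varphi_s$ for almost all $(s,t)$, that is, $\varphi=0$.
\end{proof}

\section{Discussion: Besov paths}\label{sec:Besov}

For $q\in[1,+\infty]$, the Besov space $B^\alpha_{p,q}([0,1];E)$ consists of the continuous functions with
\begin{equation*}
  \|f\|_{B^\alpha_{p,q}}:=\Big\|h^{-\alpha}\,\big\|\rho(f(\cdot),f(\cdot+h))\big\|_{L^p([0,1-h])}\Big\|_{L^q((0,1),\mathrm{d}h/h)}<+\infty.
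\end{equation*}
It is pointed out in \cite[Section~4]{Liu2023} that the extension theorem persists in these spaces. To see how our argument adapts, replace $\ell^p$ by $\ell^q$ in the definition of $[f]_J$. The construction is unchanged, and \eqref{eq:convolution} still gives $[\X]_J\le6M[X]_J$. Moreover, \eqref{eq:chaining} bounds the inner $L^p$-norm above by $3\|w_n\|_p$ for $h\le M^{-n}$, so the proof of Lemma~\ref{lem:chaining} yields $\|f\|_{B^\alpha_{p,q}}\lesssim[f]_{[0,1]}$.

Only the averaging in Lemma~\ref{lem:good grid} uses $q=p$. For $q\ne p$ one can substitute the inequality
\begin{equation*}
  \Big\|\Big(2^{j(\alpha-1/p)}\big\|\big(\rho(f((i-1)2^{-j}),f(i2^{-j}))\big)_{1\le i\le2^j}\big\|_{\ell^p}\Big)_{j\ge0}\Big\|_{\ell^q}\lesssim\|f\|_{B^\alpha_{p,q}},
\end{equation*}
which is one half of \cite[Theorem~2.2]{Liu2020}. If $M$ is chosen as a power of $2$, it implies $[X]_{[0,1]}\lesssim\|X\|_{B^\alpha_{p,q}}$, and Theorem~\ref{thm:main} follows with $B^\alpha_{p,q}$ in place of $W^\alpha_p$. This Besov variant is the only statement of the article that relies on \cite{Liu2020}.

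\begin{thebibliography}{LPT23b}

\bibitem[BBM00]{Bourgain2000}
J.~Bourgain, H.~Brezis, and P.~Mironescu, \emph{Lifting in Sobolev spaces}, J. Anal. Math. \textbf{80} (2000), 37--86.

\bibitem[BZ22]{Broux2022}
L.~Broux and L.~Zambotti, \emph{The Sewing lemma for $0<\gamma\le1$}, J. Funct. Anal. \textbf{283} (2022); arXiv:2110.06928.

\bibitem[CF26]{Chevyrev2026}
I.~Chevyrev and E.~Ferrucci, \emph{Locality of rough path lifts}, preprint (2026), arXiv:2606.21049.

\bibitem[CG90]{Corwin1990}
L.~J. Corwin and F.~P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part~I}, Cambridge University Press, 1990.

\bibitem[FV10]{Friz2010}
P.~K. Friz and N.~B. Victoir, \emph{Multidimensional stochastic processes as rough paths. Theory and applications}, Cambridge University Press, 2010.

\bibitem[GJ82]{Garnett1982}
J.~B. Garnett and P.~W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

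\bibitem[LPT20]{Liu2020}
C.~Liu, D.~J. Pr\"omel, and J.~Teichmann, \emph{Characterization of non-linear Besov spaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 529--550; arXiv:1806.04651.

\bibitem[LPT23a]{Liu2023}
C.~Liu, D.~J. Pr\"omel, and J.~Teichmann, \emph{Optimal extension to Sobolev rough paths}, Potential Anal. \textbf{59} (2023); arXiv:1811.05173.

\bibitem[LPT23b]{Liu2023b}
C.~Liu, D.~J. Pr\"omel, and J.~Teichmann, \emph{A Sobolev rough path extension theorem via regularity structures}, ESAIM Probab. Stat. \textbf{27} (2023); arXiv:2104.06158.

\bibitem[LV07]{Lyons2007}
T.~Lyons and N.~Victoir, \emph{An extension theorem to rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 835--847.

\bibitem[Lyo98]{Lyons1998}
T.~J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem[MM15]{Mironescu2015}
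P.~Mironescu and I.~Molnar, \emph{Phases of unimodular complex valued maps: optimal estimates, the factorization method, and the sum-intersection property of Sobolev spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 965--1013.

\bibitem[TZ20]{Tapia2020}
N.~Tapia and L.~Zambotti, \emph{The geometry of the space of branched rough paths}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 220--251.

\bibitem[Unt10]{Unterberger2010}
J.~Unterberger, \emph{H\"older-continuous rough paths by Fourier normal ordering}, Comm. Math. Phys. \textbf{298} (2010), 1--36.

\bibitem[WY18]{Wenger2018}
S.~Wenger and R.~Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700 (2018).

\end{thebibliography}

\end{document}
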